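\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CORE}{\mathrm{CORE}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Base}{Base}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Sharp Threshold for\\
Monochromatic Triangles in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\R$ for the class of graphs whose edges cannot be colored red and blue
without creating a monochromatic triangle. Friedgut, R\"odl, Ruci\'nski and
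Tetali showed that for some $\widehat c=\widehat c(n)=\Theta(1)$ and every
$\eps>0$,
\[
\Pr\big[G(n,(1-\eps)\widehat c/\sqrt n)\in\R\big]\to0
\quad\text{and}\quad
\Pr\big[G(n,(1+\eps)\widehat c/\sqrt n)\in\R\big]\to1 .
\]
We give a short proof of this theorem. It does not invoke a regularity lemma,
a container theorem, or Friedgut's sharp threshold theorem. In their place we
use three elementary computations: the variance of a random sample, a count of
closed walks of length six, and a fourth moment.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

\subsection{Overview}

The known proofs that a Ramsey property of a random graph appears abruptly have
three parts. A gradual appearance is traced to the effect of one small graph.
That effect is shown to restrict the colorings of the whole random graph.
Finally, a few more random edges are shown to destroy all the colorings that
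remain. For triangles this plan was devised and carried out by Friedgut,
R\"odl, Ruci\'nski and Tetali \cite{FRRT}. With $\R$ as in the abstract, their
result reads as follows.

\begin{thm}[\cite{FRRT}]\label{main}
There is a function $\widehat c=\widehat c(n)=\Theta(1)$ such that, for every
$\eps>0$,
\[
\lim_{n\to\infty}\Pr[G(n,p)\in\R]=
\begin{cases}
1&\text{if } p>(1+\eps)\widehat c/\sqrt n,\\
0&\text{if } p<(1-\eps)\widehat c/\sqrt n.
\end{cases}
\]
\end{thm}

The simplest earlier proof known to us is that of Schacht and Schulenburg
\cite{SS}. It rests on two substantial theorems, Friedgut's criterion and the
hypergraph container theorem, together with two technical lemmas.

We keep the plan of \cite{FRRT} and give a short direct argument for each of
its three parts. Apart from textbook inequalities, the only result we quote is
Theorem \ref{weak} below, which fixes the order of magnitude of $\widehat c$.

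\subsection{Ramsey Properties of Random Graphs}

The location of the threshold up to a constant factor goes back to Frankl and
R\"odl \cite{FR}, {\L}uczak, Ruci\'nski and Voigt \cite{LRV}, and R\"odl and
Ruci\'nski \cite{RR2}, who later treated general graphs \cite{RR3}.

\begin{thm}[\cite{RR2}]\label{weak}
There are constants $0<c<C$ such that $\Pr[G(n,p)\in\R]$ tends to $0$ if
$p\le c/\sqrt n$, and tends to $1$ if $p\ge C/\sqrt n$.
\end{thm}

After \cite{FRRT}, Friedgut, H\`an, Person and Schacht \cite{FHPS} used
containers to prove a sharp threshold for van der Waerden's theorem. Building
on this, \cite{SS} covers all strictly balanced, nearly bipartite graphs in two
colors. Friedgut, Kuperwasser, Samotij and Schacht \cite{FKSS} handle all
cliques and cycles in any number of colors. Recently Lee, Lee and Seo
\cite{LLS} proved sharpness for a different property, that a fixed positive
proportion of the copies be monochromatic.

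\subsection{Sharp Thresholds and Small Subgraphs}

Friedgut \cite{F} showed that a coarse threshold always has a local cause. We
need this only at density $n^{-1/2}$, in the following form. Call a graph
\emph{sparse} if each of its subgraphs has at most twice as many edges as
vertices. If $G$ has vertex set $[n]$ and $M$ is a fixed graph, then $G\cup M$
is obtained by adding a copy of $M$ on the first vertices of $[n]$.

\begin{thm}\label{criterion}
Let $Q$ be an increasing graph property, invariant under isomorphism, and let
$\mu(t)=\Pr[G(n,t)\in Q]$. Let $p=\Theta(n^{-1/2})$ and $G=G(n,p)$. Suppose that
\begin{enumerate}
\item[(i)] $p\mu'(p)=O(1)$, and
\item[(ii)] $\Pr[G\notin Q,\ G\cup M\in Q]\to0$ for every fixed sparse graph $M$.
\end{enumerate}
Then $\mu(p)(1-\mu(p))\to0$.
\end{thm}

We claim no novelty for this statement, but it has a one-page proof, which we
include. Grouping Fourier coefficients by isomorphism type and estimating
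fourth moments are ideas from \cite{F}. Applying H\"older's inequality to a
discrete derivative is in the spirit of Bourgain's appendix to that paper.

\subsection{Regularity, Containers and Sampling}

The main work in \cite{FRRT} and \cite{SS} is to construct a small family of
large edge sets, called \emph{cores}, one of which is monochromatic in any
coloring without a monochromatic triangle. The first paper develops a sparse
hypergraph regularity lemma for this purpose. The second uses the container
theorem of \cite{BMS,ST}.

Our main simplification is to ask for less. We allow boundedly many families
of cores, each on its own scale, and each family has to be small only in
relation to the size of its own members. Such families come from a single
application of Chebyshev's inequality (Lemma \ref{sampling}).

The use of a random sample as a fingerprint, analyzed by a second moment, is
due to Nenadov \cite{N1,N2}. Building a configuration one element at a time
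goes back to \cite{RR3}. Regarding an edge together with a color as one point
is a standard device when containers are applied to colorings; compare
\cite{FKSS}.

Regularity is used a second time in \cite{FRRT}, to find many triangles among
the pairs joined by a path of length two in a core. A proof of that fact by
counting appears in \cite{FKRRT}. Here it follows in a few lines from the
standard eigenvalue bound for closed walks.

\subsection{Outline of the Paper}

\begin{itemize}
\item Section \ref{outline} deduces Theorem \ref{main} from Theorem
\ref{criterion} and three lemmas.
\item Section \ref{tepees} describes how a planted graph restricts colorings.
\item Section \ref{sample} proves the sampling lemma.
\item Section \ref{cores} constructs the cores.
\item Section \ref{random} proves the two lemmas about random graphs, and
Theorem \ref{criterion}.
\item Section \ref{final} contains remarks and a glossary.
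\end{itemize}

\subsubsection*{Notation}
A graph $J$ has $v(J)$ vertices and $|J|$ edges, and we often identify it with
its edge set. The number of common neighbors of $u$ and $v$ is $\codeg(u,v)$.
A \emph{coloring} assigns red or blue to every edge, and it is
\emph{triangle-free} if no triangle is monochromatic. Limits are taken as
$n\to\infty$ through an arbitrary infinite set of integers, and $n$ is always
assumed to be large. Implied constants may depend on the fixed parameters, but
not on $n$ or on the $n$-vertex graph under discussion.

\section{Outline of the Proof}\label{outline}

\subsection{Main Steps}

The heart of the matter is that a small proportion of new random edges is at
least as effective as any fixed graph outside $\R$.

\begin{thm}\label{sprinkle}
Fix $\xi>0$ and a graph $M\notin\R$, and let $p=\Theta(n^{-1/2})$. If
$G=G(n,p)$ and $G'=G(n,\xi p)$ are independent, then
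\[
\Pr[G\cup M\in\R,\ G\cup G'\notin\R]\to0 .
\]
\end{thm}

This applies to all the graphs that occur in Theorem \ref{criterion}.

\begin{lemma}\label{color}
No sparse graph belongs to $\R$.
\end{lemma}

\begin{proof}
Every subgraph of a sparse graph $M$ has a vertex of degree at most $4$. Hence
$M$ has chromatic number at most $5$, that is, a homomorphism to $K_5$. Color
$K_5$ as a red and a blue pentagon, and pull this coloring back to $M$.
Triangles map onto triangles, so none is monochromatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu(t)=\Pr[G(n,t)\in\R]$. For $n\ge6$ choose $\widehat p$ with
$\mu(\widehat p)=1/2$, and put $\widehat c=\widehat p\sqrt n$. By Theorem
\ref{weak}, $\widehat c=\Theta(1)$.

Suppose that the conclusion fails. Then there are $\eps,\beta\in(0,1/2)$ such
that, for infinitely many $n$, one of the choices $p_0=(1-\eps)\widehat p$ and
$p_0=\widehat p$ satisfies
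\[
\beta\le\mu(p_0)\le\mu((1+\eps)p_0)\le1-\beta .
\]
Consider only these $n$. Let $p$ maximize $\mu(t)-t/(\eps p_0)$ over
$t\in[p_0,1]$. Comparison with $t=p_0$ gives $p\le(1+\eps)p_0$. Therefore
$p=\Theta(n^{-1/2})$ and $\beta\le\mu(p)\le1-\beta$. Comparison with larger $t$
gives
\begin{equation}\label{slope}
\mu(t)-\mu(p)\le\frac{t-p}{\eps p_0}\le\frac2\eps\cdot\frac{t-p}{p}
\qquad(p\le t\le1).
\end{equation}
In particular $p\mu'(p)\le2/\eps$, which is condition (i) of Theorem
\ref{criterion}.

Now fix a sparse graph $M$ and $\xi>0$, and let $G,G'$ be as in Theorem
\ref{sprinkle}. The union $G\cup G'$ is a binomial random graph with edge
probability at most $(1+\xi)p$. By Lemma \ref{color}, Theorem \ref{sprinkle}
and (\ref{slope}),
\begin{align*}
\Pr[G\notin\R,\ G\cup M\in\R]
&\le\Pr[G\cup M\in\R,\ G\cup G'\notin\R]+\Pr[G\notin\R,\ G\cup G'\in\R]\\
&\le o(1)+2\xi/\eps .
\end{align*}
Since $\xi$ is arbitrary, condition (ii) holds as well. Thus
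$\mu(p)(1-\mu(p))\to0$, contradicting $\beta\le\mu(p)\le1-\beta$.
\end{proof}

To prove Theorem \ref{sprinkle} we need just two properties of $G(n,p)$.

\begin{defn}
For $K\ge1$, a graph $G$ on $[n]$ belongs to $\G(K)$ if
\begin{enumerate}
\item[(P1)] all its degrees lie between $\sqrt n/K$ and $K\sqrt n$, and
\item[(P2)] $\sum_{u\ne v}\codeg(u,v)^6\le Kn^2$, the sum being over ordered pairs.
\end{enumerate}
\end{defn}

\begin{lemma}\label{typical}
If $p=\Theta(n^{-1/2})$ and $\alpha>0$, then there is $K$ such that
$\Pr[G(n,p)\in\G(K)]\ge1-\alpha$ for all large $n$.
\end{lemma}

Following \cite{FRRT}, we say that a set $F$ of edges of $G$ \emph{survives} if
$G\cup G'$ has a triangle-free coloring in which $F$ is monochromatic.

\begin{lemma}\label{survival}
For all $K\ge1$ and $b,\lambda>0$ there is $\gamma>0$ such that the following
holds for large $n$. If $G\in\G(K)$, $F\subseteq G$, $|F|\ge\lambda n^{3/2}$,
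and $G'=G(n,q)$ with $q\ge b/\sqrt n$, then $F$ survives with probability at
most $\exp(-2\gamma n^{3/2})$.
\end{lemma}

Let $X$ be a uniformly random injection from $V(M)$ to $[n]$, and let $M_X$ be
the corresponding copy of $M$. We also write $X$ for the image of the injection.

\begin{lemma}\label{corelemma}
Fix $K\ge1$, $\alpha\in(0,1)$, a graph $M\notin\R$, and a function
$\gamma\colon(0,\infty)\to(0,\infty)$. There are an integer $\ell$ and constants
$\lambda_1,\ldots,\lambda_\ell>0$ such that the following holds for large $n$.
If $G\in\G(K)$ and $\Pr_X[G\cup M_X\in\R]\ge\alpha$, then there are families
$\CORE_1,\ldots,\CORE_\ell$ of sets of edges of $G$, called cores, such that
\begin{enumerate}
\item[(a)] in every triangle-free coloring of $G$ some core is monochromatic;
\item[(b)] $|\CORE_j|\le\exp(\gamma(\lambda_j)n^{3/2})$ for every $j$;
\item[(c)] every member of $\CORE_j$ has at least $\lambda_jn^{3/2}$ edges.
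\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sprinkle}]
By symmetry we may replace $M$ by $M_X$, with $X$ independent of $G$ and $G'$.
Fix $\alpha\in(0,1)$, take $K$ from Lemma \ref{typical}, and choose $b>0$ with
$\xi p\ge b/\sqrt n$. Let $\gamma(\lambda)$ be the constant given by Lemma
\ref{survival}, and apply Lemma \ref{corelemma} with this function.

Condition on $G\in\G(K)$. If $\Pr_X[G\cup M_X\in\R]<\alpha$, then the event in
the theorem has conditional probability less than $\alpha$. Otherwise $G$ has
cores, and by (a) the event $G\cup G'\notin\R$ implies that one of them
survives. By (b), (c) and Lemma \ref{survival}, this has conditional
probability at most
\[
\sum_{j=1}^\ell\exp\big(\gamma(\lambda_j)n^{3/2}\big)
\exp\big(-2\gamma(\lambda_j)n^{3/2}\big)=o(1),
\]
uniformly in $G$. Altogether the event has probability at most $2\alpha+o(1)$,
and $\alpha$ was arbitrary.
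\end{proof}

\subsection{Overview of the Proof Strategy}

Here is how the cores arise. Each placement $X$ comes with a short list of
requests of the form ``give this edge that color''. A triangle-free coloring
that grants the whole list extends to $G\cup M_X$. So among the placements with
$G\cup M_X\in\R$, no such coloring grants a whole list.

Read these lists from left to right. For a given coloring there must be a
position $j$ at which the proportion of lists granted so far drops steeply.
Many requests then occur frequently in position $j$ after a granted beginning,
and almost all of them are refused. They can be recognized, up to a few errors,
from a small sample of the granted requests. So there are few possibilities for
this set of refused requests, and it yields a core.

\section{Tepees and Requests}\label{tepees}

In this section we fix $K$, a graph $M\notin\R$, a triangle-free coloring
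$\sigma$ of $M$, and a graph $G\in\G(K)$. Every copy $M_X$ is colored by
$\sigma$.

A \emph{request} is a pair $(e,s)$, where $e$ is an edge of $G$ and $s$ is a
color. Let $\Omega$ be the set of all requests and $N=|\Omega|=2|G|$. By (P1),
\begin{equation}\label{N}
n^{3/2}/K\le N\le Kn^{3/2}.
\end{equation}
A coloring $\chi$ of $G$ \emph{grants} the requests in
$I_\chi=\{(e,\chi(e)):e\in G\}$.

As in \cite{FRRT}, a \emph{tepee} over a pair $uv$ is a path $uwv$ in $G$. For
every edge $uv$ of $M_X$ and every tepee $uwv$ over it, form the requests
$(uw,s)$ and $(vw,s)$, where $s$ is the color opposite to $\sigma(uv)$. Let
$P(X)\subseteq\Omega$ be the set of all requests formed in this way.

\begin{lemma}\label{refuse}
If $X$ spans no edge of $G$ and $G\cup M_X\in\R$, then no triangle-free
coloring $\chi$ of $G$ satisfies $P(X)\subseteq I_\chi$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ does. The graphs $G$ and $M_X$ share no edge, so we may
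color their union by $\chi$ and $\sigma$. A monochromatic triangle must use
edges of both graphs. It cannot use two edges of $M_X$, since its third edge
would be an edge of $G$ inside $X$. So it consists of an edge of $M_X$ and a
tepee over that edge. These have opposite colors, a contradiction.
\end{proof}

\begin{lemma}\label{spread}
There is a constant $B=B(K,M)\ge1$ such that, for any two distinct requests
$x$ and $x'$,
\[
\Pr[x\in P(X)]\le B/N
\qquad\text{and}\qquad
\Pr[x,x'\in P(X)]=O(n^{-5/3})=o(1/N).
\]
\end{lemma}

\begin{proof}
Any $i$ given vertices all lie in $X$ with probability $O(n^{-i})$. If
$x=(e,s)\in P(X)$, then we can write $e=uw$ so that $w$ has a neighbor $v$ in
$G$ with $uv\in M_X$ and $\sigma(uv)\ne s$. There are $O(\sqrt n)$ choices of
$(u,v)$ by (P1), and both vertices must lie in $X$. This gives probability
$O(n^{-3/2})$, and the first bound follows from (\ref{N}).

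For the second bound, let $u',v',w'$ play the same roles for $x'$. Fix one of
the four ways to write the two edges as $uw$ and $u'w'$.
\begin{itemize}
\item If $u\ne u'$, then both lie in $X$ with probability $O(n^{-2})$.
\item If $u=u'$ and $v\ne v'$, then there are $O(n)$ choices of $(v,v')$, and
three distinct vertices must lie in $X$. This contributes $O(n^{-2})$.
\item If $u=u'$ and $v=v'$, then $x$ and $x'$ ask for the same color, so
$w\ne w'$. The vertex $v$ is a common neighbor of $w$ and $w'$, and by (P2)
there are $O(n^{1/3})$ of these. This contributes $O(n^{-5/3})$.\qedhere
\end{itemize}
\end{proof}

\section{Sampling}\label{sample}

The next lemma does not refer to graphs or colorings.

\begin{lemma}[Sampling Lemma]\label{sampling}
For every integer $j\ge1$ and all $B\ge1$, $\delta\in(0,1]$ and $\eta>0$ there
is $\theta=\theta(j,B,\delta,\eta)\in(0,1]$ with the following property. Let
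$|\Omega|=N$, and let $m$ be a measure on $\Omega^j$ supported on tuples with
distinct entries. Suppose that the tuples containing any given element have
total measure at most $B/N$, and that those containing any two given elements
have total measure at most $\theta/N$.

Then there is a family $\cC$ of at most $\exp(\eta N)$ subsets of $\Omega$, each
of size at least $\delta N/(8B)$, such that every $I\subseteq\Omega$ with
\begin{equation}\label{drop}
m(I^{j-1}\times\Omega)\ge\delta\qquad\text{and}\qquad m(I^j)\le\theta
\end{equation}
is disjoint from some member of $\cC$.
\end{lemma}

\begin{proof}
The set $\Omega$ has at most $(\mathrm{e}/3\tau)^{3\tau N}$ subsets of size at
most $3\tau N$. Choose $0<\tau\le\delta/(40B)$ so that this number is at most
$\exp(\eta N/2)$, and put
\[
\rho=\tau^{j-1},\qquad \theta=\frac{\tau\rho^2\delta^2}{16jB}.
\]
For $T\subseteq\Omega$ and $x\in\Omega$ define
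\[
d_T(x)=N\,m(T^{j-1}\times\{x\}),\qquad
L(T)=\{x\in\Omega:d_T(x)\ge\rho\delta/2\}.
\]
Let $\cC$ consist of those sets $L(T)\setminus D$, with $|T|,|D|\le3\tau N$,
that have at least $\delta N/(8B)$ elements. Then $|\cC|\le\exp(\eta N)$.

Suppose that $I$ satisfies (\ref{drop}). Form $T$ by keeping each element of
$I$ independently with probability $\tau$. Then $\Ee\,d_T(x)=\rho\,d_I(x)$. Two
tuples ending in $x$ contribute to the variance of $d_T(x)$ only if they share
another entry, so
\[
\Var d_T(x)\le N^2\cdot\frac BN\cdot\frac{j\theta}N=jB\theta .
\]
Call $x$ \emph{bad} if $|d_T(x)-\rho\,d_I(x)|>\rho\delta/4$. By Chebyshev's
inequality each $x$ is bad with probability at most $\tau$. Hence we can fix
$T$ so that $|T|$ plus the number of bad elements is at most $2\tau N$.

The function $d_I$ is at most $B$ and has average at least $\delta$. So
$d_I(x)\ge3\delta/4$ for at least $\delta N/(4B)$ elements $x$. Those that are
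not bad lie in $L(T)$, whence
\[
|L(T)|\ge\delta N/(4B)-2\tau N .
\]
Next let $D=L(T)\cap I$. An element of $D$ is bad or has $d_I(x)\ge\delta/4$.
Since $\sum_{x\in I}d_I(x)=N\,m(I^j)\le\theta N$, at most
$4\theta N/\delta\le\tau N$ elements are of the second kind. Thus
$|D|\le3\tau N$. The set $L(T)\setminus D$ is disjoint from $I$ and has at least
$\delta N/(4B)-5\tau N\ge\delta N/(8B)$ elements, so it belongs to $\cC$.
\end{proof}

\section{The Cores (Proof of Lemma \ref{corelemma})}\label{cores}

We use the notation of Section \ref{tepees}. With $B$ from Lemma \ref{spread},
put $\ell=\lceil3B/\alpha\rceil$ and $\delta_0=\alpha/(3\ell+3)$. For
$j=1,\ldots,\ell$ define in turn
\[
\lambda_j=\frac{\delta_{j-1}}{16BK},\qquad
\eta_j=\frac{\gamma(\lambda_j)}K,\qquad
\delta_j=\theta(j,B,\delta_{j-1},\eta_j).
\]
None of these constants depends on $n$ or $G$.

Let $G$ be as in Lemma \ref{corelemma}. Lemma \ref{spread} gives
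$\Ee|P(X)|\le B$, so $\Pr[|P(X)|>\ell]\le\alpha/3$. By (P1), $X$ spans an edge
of $G$ with probability $O(n^{-1/2})\le\alpha/3$. Hence there is
$k\in\{0,\ldots,\ell\}$ for which the set
\[
\X=\{X:\ G\cup M_X\in\R,\ \ X\text{ spans no edge of }G,\ \ |P(X)|=k\}
\]
has probability at least $\delta_0$. For each $X\in\X$ list $P(X)$ in some
order as $x_1,\ldots,x_k$. For $1\le j\le k$ define a measure on $\Omega^j$ by
\[
m_j(A)=\Pr[X\in\X\text{ and }(x_1,\ldots,x_j)\in A].
\]
By Lemma \ref{spread}, for large $n$ we may apply Lemma \ref{sampling} to $m_j$
with $\delta=\delta_{j-1}$, $\eta=\eta_j$ and $\theta=\delta_j$. Let $\cC_j$ be
the resulting family.

For each $Z\in\cC_j$ choose a color $s$ that is asked for by at least half of
the requests in $Z$, and put the edge set $F_Z=\{e:(e,s)\in Z\}$ into
$\CORE_j$. For $j>k$ let $\CORE_j$ be empty. By (\ref{N}),
\[
|\CORE_j|\le\exp(\eta_jN)\le\exp\big(\gamma(\lambda_j)n^{3/2}\big),
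\qquad
|F_Z|\ge\frac{\delta_{j-1}N}{16B}\ge\lambda_jn^{3/2}.
\]
This proves (b) and (c).

For (a), let $\chi$ be a triangle-free coloring of $G$, let $I=I_\chi$, and put
\[
z_j=\Pr[X\in\X\text{ and }x_1,\ldots,x_j\in I]\qquad(0\le j\le k).
\]
We have $z_0\ge\delta_0$, while $z_k=0$ by Lemma \ref{refuse}. So there is
$j\in\{1,\ldots,k\}$ with $z_{j-1}\ge\delta_{j-1}$ and $z_j<\delta_j$. Since
$z_{j-1}=m_j(I^{j-1}\times\Omega)$ and $z_j=m_j(I^j)$, condition (\ref{drop})
holds, and $I$ is disjoint from some $Z\in\cC_j$. Then no edge of $F_Z$ receives
the color $s$ chosen for $Z$. As there are only two colors, $F_Z$ is
monochromatic. \qed

\section{Random Graphs}\label{random}

\subsection{The Family $\G(K)$ (Proof of Lemma \ref{typical})}

Each degree is binomial with mean $\Theta(\sqrt n)$. By Chernoff's bound, (P1)
holds with probability $1-o(1)$ once $K$ is large. Each codegree is binomial
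with bounded mean, and therefore has bounded sixth moment. By Markov's
inequality, (P2) fails with probability $O(1/K)$. \qed

\subsection{Proof of Lemma \ref{survival}}

Let $\Base(F)$ be the graph on $[n]$ whose edges are the pairs joined by a path
of length two in $F$. If $F$ survives, say in red, then every edge of $G'$ that
lies in $\Base(F)$ is blue. So $G'$ contains no triangle of $\Base(F)$. We first
count these triangles.

Let $A$ be the $n\times n$ adjacency matrix of $F$, and let $a_{xy}$ be the
entries of $A^2$. The largest eigenvalue of $A$ is at least the average degree,
so
\[
\sum_{x,y,z}a_{xy}a_{yz}a_{zx}=\tr A^6\ge(2|F|/n)^6\ge64\lambda^6n^3 .
\]
By (P1) and (P2), the triples with a repeated vertex contribute at most
\[
3\sum_{x,z}a_{xx}a_{xz}^2\le3K\sqrt n\,(K^2n^2+Kn^2)=o(n^3).
\]
Hence the triples of distinct vertices contribute at least $\lambda^6n^3$.
Summing over these triples only, the inequality of arithmetic and geometric
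means and (P2) give
\[
\sum(a_{xy}a_{yz}a_{zx})^2\le\sum\frac{a_{xy}^6+a_{yz}^6+a_{zx}^6}3\le Kn^3 .
\]
By the Cauchy--Schwarz inequality, at least $\lambda^{12}n^3/K$ of the terms
are nonzero. So $\Base(F)$ has at least $\lambda^{12}n^3/(6K)$ triangles.

Let $Y$ count those that lie in $G'$. Janson's inequality
\cite[Theorem 2.14]{JLR} states that
$\Pr[Y=0]\le\exp(-(\Ee Y)^2/(2\overline\Delta))$. Here $\overline\Delta$ is the
expected number of ordered pairs of these triangles, possibly equal, that share
an edge and both lie in $G'$. By monotonicity we may assume $q=b/\sqrt n$. Then
\[
\Ee Y\ge\frac{\lambda^{12}b^3}{6K}\,n^{3/2},\qquad
\overline\Delta\le n^3q^3+n^4q^5=(b^3+b^5)\,n^{3/2},
\]
and the lemma follows. \qed

\subsection{Proof of Theorem \ref{criterion}}

Let $f$ be the indicator of $Q$ and put $r=p(1-p)=\Theta(n^{-1/2})$. For an
edge $e$ of $K_n$ let $\phi_e=(\mathbf 1_{e\in G}-p)/\sqrt r$, and for an edge
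set $S$ let $\phi_S=\prod_{e\in S}\phi_e$. The $\phi_S$ form an orthonormal
basis, so $f=\sum_S\widehat f(S)\phi_S$ with $\widehat f(S)=\Ee[f\phi_S]$.

Let $\partial_ef(G)=f(G\cup e)-f(G\setminus e)$, and let $\partial_J$ be the
composition of the operators $\partial_e$ for $e\in J$. Since
$\partial_e\phi_e=r^{-1/2}$,
\begin{equation}\label{deriv}
\partial_Jf=r^{-|J|/2}\sum_{S\supseteq J}\widehat f(S)\phi_{S\setminus J},
\qquad
\sum_{S\supseteq J}\widehat f(S)^2=r^{|J|}\,\Ee(\partial_Jf)^2 .
\end{equation}
As $Q$ is increasing, $\partial_ef$ takes only the values $0$ and $1$. The chain
rule gives $\mu'(p)=\sum_e\Ee\,\partial_ef$ (the Margulis--Russo formula). So
by (i), (\ref{deriv}) and symmetry,
\begin{equation}\label{influence}
\sum_S|S|\,\widehat f(S)^2=r\mu'(p)=O(1),\qquad
\Ee\,\partial_ef=O(n^{-3/2}).
\end{equation}

For a graph $H$ with at least one edge and no isolated vertices, let $W(H)$ be
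the sum of $\widehat f(S)^2$ over the copies $S$ of $H$ in $K_n$. Then
$\mu(p)(1-\mu(p))=\Var f=\sum_HW(H)$, the sum being over isomorphism types. By
(\ref{influence}), the graphs with more than $k$ edges contribute $O(1/k)$. It
therefore suffices to prove that $W(H)\to0$ for each fixed $H$. Put
\[
\psi(J)=v(J)-|J|/2,
\]
and note that $\psi(J)$ is a multiple of $1/2$. Below, all subgraphs have at
least one vertex.

\medskip\noindent
\textbf{Case 1: some subgraph $J$ of $H$ has $\psi(J)\le0$.}
Take $J$ minimal. It has no isolated vertices. Deleting an edge raises $\psi$
by $1/2$, so $\psi(J)=0$, and by minimality $J$ is sparse.

Fix a copy of $J$ in $K_n$. If $\partial_Jf(G)\ne0$, then $G\setminus J\notin Q$
and $G\cup J\in Q$. With probability $1-o(1)$ the graph $G$ has no edge in $J$,
so (ii) gives $\Pr[\partial_Jf\ne0]\to0$. Also $|\partial_Jf|\le2^{|J|}$. Every
copy of $H$ contains a copy of $J$, so by (\ref{deriv})
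\[
W(H)\le n^{v(J)}r^{|J|}\,\Ee(\partial_Jf)^2=O(n^{\psi(J)})\cdot o(1)=o(1).
\]

\medskip\noindent
\textbf{Case 2: every subgraph $J$ of $H$ has $\psi(J)\ge1/2$.}
Let $h=v(H)$. By symmetry, $\widehat f$ takes the same value $a$ on all copies
of $H$. Fix an edge $e$ of $K_n$. It lies in $t=\Theta(n^{h-2})$ copies $S$ of
$H$. Let $Y$ be the sum of $\phi_{S\setminus e}$ over these copies. We claim that
\begin{equation}\label{fourth}
\Ee Y^4=O(n^{2h-3}).
\end{equation}
Given this, (\ref{deriv}), H\"older's inequality and (\ref{influence}) yield
\[
r^{-2}t^4a^4=\big(\Ee[Y\partial_ef]\big)^4
\le(\Ee\,\partial_ef)^3\,\Ee Y^4=O(n^{2h-15/2}).
\]
Hence $a^4=O(n^{-2h-1/2})$, and $W(H)\le n^ha^2=O(n^{-1/4})$, as required.

To prove (\ref{fourth}), expand $Y^4$ as a sum over quadruples
$S_1,\ldots,S_4$ of copies through $e$, and let $U$ be their union. For every
edge $g$ we have $\Ee\phi_g=0$ and $|\Ee\phi_g^i|\le r^{1-i/2}$ for $i\ge2$. So
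a quadruple contributes only if every edge of $U$, and hence every vertex of
$U$, lies in at least two of the $S_i$. In that case its contribution has
absolute value at most
\[
r^{(|U|-1)-2(|H|-1)}=O\big(n^{|H|-|U|/2-1/2}\big).
\]
There are boundedly many isomorphism types of $U$, and each arises from
$O(n^{v(U)-2})$ quadruples. So each type contributes
$O(n^{\psi(U)+|H|-5/2})$.

It remains to bound $\psi(U)$. Taking unions and intersections of both vertex
sets and edge sets, put
\[
J_1=S_1\cap S_2\cap(S_3\cup S_4),\qquad J_2=S_3\cap S_4\cap(S_1\cup S_2).
\]
Both graphs contain $e$, and each is a subgraph of a copy of $H$. A vertex or
edge that lies in exactly $i\ge2$ of $S_1,\ldots,S_4$ lies in exactly $i-2$ of
$J_1,J_2$. Therefore
\[
4\psi(H)=2\psi(U)+\psi(J_1)+\psi(J_2)\ge2\psi(U)+1 .
\]
Thus $\psi(U)+|H|-5/2\le2\psi(H)+|H|-3=2h-3$, which proves (\ref{fourth}). \qed

\section{Summary, Further Remarks, Glossary}\label{final}

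Lemmas \ref{typical}, \ref{survival} and \ref{corelemma} and Theorem
\ref{criterion} have now been proved, so the proof of Theorem \ref{main} is
complete.

Lemma \ref{sampling} is much weaker than a container theorem, and the sizes
$\lambda_j$ it produces decrease very quickly. This costs nothing, because
Lemma \ref{survival} applies on every scale. We have used the restriction to two
colors in an essential way, and we do not recover the more general results of
\cite{SS,FKSS}. Like the earlier proofs, this one does not decide whether
$\widehat c(n)$ converges; see \cite[Problem 2.4]{C}.

\subsection*{Glossary}

\begin{itemize}
\item $M$ is the planted graph, $\sigma$ its triangle-free coloring, and $X$ its
random position.
\item $\Omega$ is the set of all $N$ requests. The set $P(X)$ contains those made
by $X$, and $I_\chi$ those granted by $\chi$.
\item $K$ controls degrees and codegrees. It depends on $\alpha$ and on the bounds
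for $p\sqrt n$.
\item $B/N$ bounds the probability that a given request is made, and $\ell$
bounds the length of the lists considered.
\item $\delta_j$ is the benchmark for the probability that the first $j$ requests
are granted. The members of $\CORE_j$ have at least $\lambda_jn^{3/2}$ edges.
\item Given $M$, $\xi$ and the sequence $p$, the constants are chosen in the order
\[
\alpha,\ K,\ B,\ \ell,\ \delta_0,\ \lambda_1,\ \gamma(\lambda_1),\ \delta_1,\
\lambda_2,\ \gamma(\lambda_2),\ \ldots,\ \delta_\ell,
\]
and only then is $n$ taken large.
\end{itemize}

\end{document}
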